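\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{hyp}{Hypothesis M}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{On sublevels and the middle level in arrangements of hemispheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eckhoff, Linhart and Welzl conjectured that the cyclic arrangement of $n$ hemispheres in $S^d$ has the largest number of vertices at level at most $k$, for every $k\le (n-d-2)/2$. We reduce this conjecture, for all $n$, $d$ and $k$, to a statement of linear algebra about the middle level alone: certain products of generic linear forms, one for each antipodal pair of middle vertices, span all polynomials of their bidegree. We have not been able to prove this statement. Our result is therefore a reduction, and it does not settle the conjecture.
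\end{abstract}

\section{Introduction}

Let $v_1,\dots,v_n$ be vectors in $\R^{d+1}$, any $d+1$ of them linearly independent. The hemispheres $\{u\in S^d : \langle v_i,u\rangle>0\}$ form a \emph{simple arrangement} $\A$. A \emph{vertex} of $\A$ is a point of $S^d$ orthogonal to $d$ of the vectors, and the \emph{level} of a vertex $u$ is the number of indices $i$ with $\langle v_i,u\rangle<0$. We put $q:=n-d$. There are $\binom nd$ antipodal pairs of vertices, and the two levels in each pair add up to $q$. We denote by $v_{\le k}(\A)$ the number of vertices at level at most $k$.

The \emph{cyclic} arrangement is given by $v_i=(1,i,\dots,i^d)$. Eckhoff \cite{Eck}, Linhart \cite{Lin} and Welzl \cite{Wel}, in slightly different forms, conjectured that it maximizes the number of faces at level at most $k$, for $0\le k\le (q-2)/2$. We consider only the version for vertices. Its case $k=0$ is McMullen's Upper Bound Theorem \cite{McM}.

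\paragraph{Low dimensions.}
The conjecture is known for $d\le 2$ (Alon and Gy\H ori \cite{AG}, Peck \cite{Pec}; see the account in \cite{SW}). Welzl \cite{Wel} proved it for $d=3$ when the hemispheres have a common point.

\paragraph{Higher dimensions.}
Random sampling \cite{CS} gives the conjectured bound up to a factor depending on $d$, and Wagner \cite{Wag} reduced this factor to $4$. Streltsova and Wagner \cite{SW} proved the conjecture for $n=d+4$.

For even $q$, the largest admissible value of $k$ amounts to a lower bound on the number of vertices at the \emph{middle level} $q/2$. By Gale duality, these correspond to crossings in a spherical drawing of a complete simplicial complex. Hubard, Ndiaye and Sol\'e-Pi \cite{HNS} showed in this way that the conjecture implies a higher-dimensional Harary--Hill formula for spherical drawings. The recent proof of the Harary--Hill conjecture for graphs \cite{OAI} (see also \cite{Bal}) rests on a spanning property: a polynomial from a suitable space that vanishes at all crossings is zero.

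In this paper we go in the opposite direction, from the middle level to the lower ones. We formulate a spanning property of the middle level in all dimensions (Hypothesis M), analogous to the one in \cite{OAI}. We show (Theorem \ref{main}) that it implies the conjectured bound for every $k$. \emph{We do not prove Hypothesis M, and we obtain no new unconditional case of the conjecture.}

The products of linear forms that we use are specializations of the generators of the oriented matroid ideals of Novik, Postnikov and Sturmfels \cite{NPS}. The dimension count in Lemma \ref{dim} is the standard shelling argument, as in \cite{McM}. The additional ingredient is a direct sum with a large lattice arrangement whose vertices, in the region that we use, all have the same level.

\section{From the middle level to the sublevels}

A nonzero vector in a linear subspace $L\subseteq\R^N$ is \emph{elementary} if its support is minimal under inclusion. It is determined by its support up to a scalar. We will use the following classical fact \cite{Roc}: every nonzero $x\in L$ is a sum of elementary vectors $x'$ of $L$ that \emph{conform} to $x$, meaning that $x'_ix_i>0$ whenever $x'_i\ne0$.

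An arrangement $\A$ as above defines the subspace
\[
L_\A:=\{(\langle v_1,u\rangle,\dots,\langle v_n,u\rangle) : u\in\R^{d+1}\}\subseteq\R^n .
\]
Up to positive scaling, its elementary vectors are the vertices of $\A$. Subspaces that arise from simple arrangements are said to be in \emph{general position}. They are dense among all subspaces of the same dimension. A linear functional $\varphi$ is \emph{admissible} for $L$ if it vanishes on no elementary vector of $L$.

Fix an infinite field $K$. Let $S=K[f_0,\dots,f_p,g_0,\dots,g_p]$, and let $S_{s,t}$ consist of the polynomials that are homogeneous of degree $s$ in the variables $f$ and of degree $t$ in the variables $g$. This space is zero if $s<0$ or $t<0$. Given linear forms $\alpha_1,\dots,\alpha_N\in S_{1,0}$ and $\beta_1,\dots,\beta_N\in S_{0,1}$, put
\[
\xi(x):=\prod_{x_i>0}\alpha_i\prod_{x_i<0}\beta_i\qquad (x\in\R^N).
\]

\begin{hyp}
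Let $a\ge1$, $p\ge0$ and $N=2a+2p+1$. Let $L\subseteq\R^N$ be a subspace of dimension $2p+2$ in general position, and let $\varphi$ be admissible for $L$. Then the forms $\alpha_i,\beta_i$ can be chosen so that $S_{a,a}$ is spanned by the products $\xi(x)$, where $x$ ranges over the elementary vectors of $L$ that have $a$ positive entries, $a$ negative entries, and $\varphi(x)>0$.
\end{hyp}

For $d\ge1$, put $j:=\lfloor (d-1)/2\rfloor$ and $j':=\lceil (d-1)/2\rceil$, and define
\[
D(s,t):=\binom{s+j}{j}\binom{t+j'}{j'}\qquad (s,t\ge0),
\]
with $D(s,t):=0$ if $s<0$ or $t<0$. Our result is the following.

\begin{thm}\label{main}
Suppose that Hypothesis M holds over some infinite field. Then every simple arrangement $\A$ of $n$ hemispheres in $S^d$, $d\ge3$, satisfies
\begin{equation}\label{bound}
v_{\le k}(\A)\le\sum_{b=0}^k\bigl(D(q-b,b)+D(b,q-b)\bigr)\qquad\text{for }0\le k\le (q-2)/2 .
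\end{equation}
For given $q$ and $k$, only the case $a=q-k-1$ of the hypothesis is used.
\end{thm}

\begin{rem}
The cyclic arrangement attains (\ref{bound}). Its vertices correspond to the polynomials of degree $d$ with $d$ roots in $\{1,\dots,n\}$. The roots split the other $q$ integers into $d+1$ possibly empty runs, on which the polynomial has alternating signs. One sign occupies $j+1$ runs and the other occupies $j'+1$ runs. Counting the possible lengths of the runs gives $D(q-b,b)+D(b,q-b)$ vertices at level $b$.
\end{rem}

\noindent{\bf Proof of Theorem \ref{main}.}
Put
\[
a:=q-k-1,\qquad w:=q-2k-2\ge0,\qquad\text{so that}\qquad 2a=q+w .
\]
Call a vertex \emph{central} if its level lies between $k+1$ and $a$. Equivalently, its elementary vector has at most $a$ positive and at most $a$ negative entries. Let $c$ be the number of antipodal pairs of central vertices. Every other pair contains exactly one vertex at level at most $k$, so $v_{\le k}(\A)=\binom nd-c$.

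Counting the monomials of degree $q$ in $(j+1)+(j'+1)=d+1$ variables gives $\sum_{b=0}^qD(q-b,b)=\binom nd$. Hence (\ref{bound}) is equivalent to
\begin{equation}\label{band}
c\ge\sum_{b=k+1}^{q-k-1}D(q-b,b)=\sum_{r=0}^wD(a-r,a-w+r).
\end{equation}

To prove (\ref{band}) we introduce an auxiliary arrangement. Fix a large integer $M$, and consider the $w$-dimensional affine space
\[
E:=\{z=(z_0,\dots,z_w)\in\R^{w+1} : z_0+\dots+z_w=M+\tfrac12\},
\]
together with the affine functions
\[
y_{(l,\mu)}(z):=z_l-\mu\qquad(0\le l\le w,\ \ \mu=0,1,\dots,M).
\]
Let $e_0,\dots,e_w$ be the unit vectors. Let $Z\subset E$ be the set of points $m+\frac12e_r$, where $0\le r\le w$ and $m$ is a vector of nonnegative integers with sum $M$. We call $r$ the \emph{type} of the point. There are
\[
B:=\binom{M+w}{w}
\]
points of each type. At every point of $Z$, exactly $w$ of the functions vanish, exactly $M+1$ are positive, and the remaining $wM$ are negative.

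Put $p:=\max\{j+M+1,\;j'+wM\}$. Add to our list $p-j-M-1$ copies of the constant function $1$, and $p-j'-wM$ copies of the constant function $-1$. Denote the enlarged list by $(y_i)_{i\in I}$. At every point of $Z$ it has exactly $p-j$ positive and $p-j'$ negative members, and $|I|=2p-d+1+w$.

Let
\[
L':=\Bigl\{x\in\R^I : \sum_{i\in I}x_iy_i\text{ is constant on }E\Bigr\},
\]
and let $\varphi'(x)$ be the value of this constant. The linear parts of the functions $y_i$ span a space of dimension $w$, so $\dim L'=|I|-w$.

\begin{clm}\label{adm}
The functional $\varphi'$ is admissible for $L'$.
\end{clm}

\begin{proof}
The linear parts of $z_0,\dots,z_w$ on $E$ satisfy a single relation, namely that their sum is zero. So, up to a nonzero scalar, an elementary vector of $L'$ represents one of the following combinations: an added constant $\pm1$; a difference $y_{(l,\mu)}-y_{(l,\mu')}=\mu'-\mu$ with $\mu\ne\mu'$; or a sum $\sum_ly_{(l,\mu_l)}=M+\frac12-\sum_l\mu_l$. None of these is zero.
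\end{proof}

Now form the direct sum
\[
L_0:=L_\A\oplus L'\subseteq\R^N,\qquad N:=n+|I|=2a+2p+1 .
\]
Its dimension is $(d+1)+(|I|-w)=2p+2$. Each of its elementary vectors is an elementary vector of one of the two summands. Choose a functional $\varphi$ on $\R^N$ that is admissible for $L_\A$ and agrees with $\varphi'$ on $L'$. By Claim \ref{adm}, it is admissible for $L_0$. Although $L_0$ is not in general position, Hypothesis M has the following consequence for it.

\begin{lem}\label{limit}
There are forms $\alpha_i\in S_{1,0}$ and $\beta_i\in S_{0,1}$, indexed by the $N$ coordinates, with the following properties.
\begin{enumerate}
\item[(i)] Any $p+1$ of the forms $\alpha_i$ are linearly independent, and so are any $p+1$ of the forms $\beta_i$.
\item[(ii)] The space $S_{a,a}$ is contained in the ideal generated by the products $\xi(x)$, where $x$ ranges over the elementary vectors of $L_0$ with $\varphi(x)>0$.
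\end{enumerate}
\end{lem}

\begin{proof}
Choose subspaces $L_\nu\to L_0$ in general position, and functionals $\varphi_\nu\to\varphi$ admissible for $L_\nu$. Passing to a subsequence, we may assume that the elementary vectors of $L_\nu$ on which $\varphi_\nu$ is positive have the same set $\Sigma$ of sign vectors for all $\nu$.

By Hypothesis M, for some choice of the forms, the products $\xi(\sigma)$ of bidegree $(a,a)$ with $\sigma\in\Sigma$ span $S_{a,a}$. This condition and (i) are both nonempty Zariski open conditions on the coefficients of the forms. As $K$ is infinite, they can be satisfied together.

Let $\sigma\in\Sigma$, and let $x_\nu\in L_\nu$ be the unit vector with sign vector $\sigma$. A limit point $x$ of the vectors $x_\nu$ is a nonzero vector of $L_0$ that conforms to $\sigma$ and satisfies $\varphi(x)\ge0$. Write $x$ as a sum of elementary vectors of $L_0$ conforming to it. Since $\varphi$ vanishes on none of them, one of them, $x'$, has $\varphi(x')>0$. Then $\xi(x')$ divides $\xi(\sigma)$, and (ii) follows.
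\end{proof}

Fix such forms. With each $z\in Z$ we associate the linear subspace $C_z\subseteq K^{p+1}\times K^{p+1}$ defined by the equations
\begin{equation}\label{comp}
\alpha_i=0\ \ (i\in I,\ y_i(z)>0),\qquad \beta_i=0\ \ (i\in I,\ y_i(z)<0).
\end{equation}
By (i), it is a product of subspaces of dimensions $j+1$ and $j'+1$. Thus the polynomial functions of bidegree $(s,t)$ on $C_z$ form a space of dimension $D(s,t)$. Let $R$ be the bigraded quotient of $S$ by the ideal of polynomials that vanish on $\bigcup_{z\in Z}C_z$.

\begin{lem}\label{dim}
For fixed $d$, $w$, $s$ and $t$, we have
\[
\lim_{M\to\infty}\frac{\dim R_{s,t}}{B}=\sum_{r=0}^wD(s-r,\,t-w+r).
\]
\end{lem}

We prove Lemma \ref{dim} below, after deriving (\ref{band}) from it.

Let $x$ be an elementary vector of $L'$ with $\varphi(x)>0$, and let $z\in Z$. Since $\sum_ix_iy_i(z)=\varphi(x)>0$, some $i$ satisfies $x_iy_i(z)>0$. By (\ref{comp}), the corresponding factor of $\xi(x)$ vanishes on $C_z$. This holds for every $z$, so $\xi(x)=0$ in $R$.

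Only the generators coming from $L_\A$ therefore remain in Lemma \ref{limit}(ii), one for each antipodal pair of vertices of $\A$. Let $x$ range over these representatives, and let $\ell(x)$ denote the level. The product $\xi(x)$ has bidegree $(q-\ell(x),\ell(x))$, so
\begin{equation}\label{count}
\dim R_{a,a}\le\sum_x\dim R_{a-q+\ell(x),\;a-\ell(x)} .
\end{equation}

Divide (\ref{count}) by $B$ and let $M\to\infty$. By Lemma \ref{dim}, the left-hand side tends to $\sum_{r=0}^wD(a-r,a-w+r)$. Every bidegree $(s,t)$ on the right-hand side satisfies $s+t=w$, so its term tends to $\sum_{r=0}^wD(s-r,r-s)$. This sum is $1$ if $0\le s\le w$, and $0$ otherwise. The condition $0\le s\le w$ says precisely that $x$ is central. Hence the right-hand side tends to $c$, which gives (\ref{band}).

\medskip
\noindent{\bf Proof of Lemma \ref{dim}.}
Choose real numbers $\gamma_0<\dots<\gamma_w$ such that $h(z):=\sum_l\gamma_lz_l$ is injective on $Z$, and order $Z$ by increasing $h$. For $z\in Z$, consider the polynomials that vanish on $C_{z'}$ for all earlier $z'$, and let $J_z$ be the ideal formed by their restrictions to $C_z$. Filtering $R$ in this order gives
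\begin{equation}\label{filt}
\dim R_{s,t}=\sum_{z\in Z}\dim (J_z)_{s,t}.
\end{equation}

Let $z$ have type $r$. For $l\ne r$ the coordinate $z_l$ is an integer, and $y_{(l,z_l)}(z)=0$. Put
\[
P_z:=\prod_{l<r}\alpha_{(l,z_l)}\prod_{l>r}\beta_{(l,z_l)}\in S_{r,\,w-r}.
\]
Since $d\ge3$, we have $j,j'\ge1$. By (i), the $w$ factors of $P_z$ therefore restrict to nonzero, pairwise non-proportional linear forms on $C_z$.

We first show that $P_z$ vanishes on $C_{z'}$ for every earlier $z'$. If it does not, then (\ref{comp}) forces $z'_l\le z_l$ for $l<r$ and $z'_l\ge z_l$ for $l>r$. The two points have the same coordinate sum, so
\[
h(z')-h(z)=\sum_{l\ne r}(\gamma_l-\gamma_r)(z'_l-z_l)\ge0,
\]
a contradiction. Thus $J_z$ contains the restriction of $P_z$.

Call $z$ \emph{inner} if all of its coordinates are at least $1$. We claim that for inner $z$ this restriction generates $J_z$.

For $l<r$, the point $z':=z+\frac12(e_l-e_r)$ belongs to $Z$ and is earlier than $z$. The only function that is positive at $z'$ but not at $z$ is $y_{(l,z_l)}$, and every function that is negative at $z'$ is negative at $z$. Hence
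\[
C_z\cap\{\alpha_{(l,z_l)}=0\}\subseteq C_{z'} .
\]
For $l>r$, the same argument with the earlier point $z':=z-\frac12(e_l-e_r)\in Z$ gives
\[
C_z\cap\{\beta_{(l,z_l)}=0\}\subseteq C_{z'} .
\]
So every element of $J_z$ is divisible on $C_z$ by each factor of $P_z$, and therefore by their product. This proves the claim.

It follows that an inner point of type $r$ contributes exactly $D(s-r,t-w+r)$ to (\ref{filt}). Any other point contributes at most $D(s,t)$, which does not depend on $M$. Of the $B$ points of each type, at least $\binom{M-1}{w}=(1-o(1))B$ are inner. The lemma follows, and with it Theorem \ref{main}. $\square$

\medskip
The proof uses less than Hypothesis M. It needs the spanning property only for the subspaces $L_\nu$ near $L_\A\oplus L'$. It also tolerates a defect: if the products span a subspace of codimension $\delta_M$ in $S_{a,a}$, then (\ref{count}) holds with $\delta_M$ added to its right-hand side. So for $w\ge1$ the estimate $\delta_M=o(M^w)$ would already give (\ref{bound}). Proving such an estimate remains open.

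\end{document}
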